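\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\brak}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Shear flows and Patlak-Keller-Segel blow-up at the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
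Bedrossian and He proved that a large shear flow prevents blow-up in the parabolic-elliptic Patlak-Keller-Segel system on $\T^3$ and on $\T\times\R^2$ when the mass per unit length is below $8\pi$. They asked what happens at $8\pi$. We show that the two domains give opposite answers. On $\T^3$, suppression holds at the critical mass and slightly beyond it: for data bounded by $K$, the admissible excess mass is of exact order $1/K$. The shear profile need only be bounded and free of plateaus. On $\T\times\R^2$, suppression fails: for every Lipschitz profile and every amplitude, there are critical mass data, arbitrarily close to a fixed smooth datum, whose solutions blow up in finite time.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
We study the Patlak-Keller-Segel system advected by a shear flow of amplitude $A\ge0$,
\begin{equation}\label{PKS}
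\left\{\begin{array}{l}
\pa_t n+Au(y)\pa_xn+\na\cdot(n\na c)=\Delta n,\\
-\Delta c=n-\bar n,\\
n(0)=n_{in}\ge0.
\end{array}\right.
\end{equation}
Here $x\in\T=\R/2\pi\mathbb Z$. Either $y\in\T^2$ and $\bar n$ is the mean of $n$, or $y\in\R^2$ and $\bar n=0$. The cells, with density $n$, diffuse and climb the gradient of a chemical $c$ which they emit. The mass per unit length
\[
M=\frac1{2\pi}\int n\,dx\,dy
\]
is conserved. The value $M=8\pi$ corresponds to total mass $16\pi^2$.

Solutions independent of $x$ ignore the flow and solve the two-dimensional system. On $\R^2$, such solutions with finite second moment are global for $M<8\pi$ and blow up for $M>8\pi$ \cite{BDP}. For $M=8\pi$ they are global and concentrate in infinite time \cite{BCM}, at the scale $(\log t)^{-1/2}$ \cite{GM,DDDMW,BC}.

Kiselev and Xu \cite{KX} found that strong mixing prevents blow-up; see also \cite{IXZ}. Bedrossian and He \cite{BH} showed that a large shear removes one dimension from the problem. Their three-dimensional theorem gives global existence when $M<8\pi$ and $A$ exceeds a threshold depending on the size of the datum. It requires $u=u(y_1)\in C^3$ with finitely many non-degenerate critical points. It also requires $\inf n_{in}>0$ on $\T^3$, and a finite second moment and $|u'|\gtrsim1$ near infinity on $\T\times\R^2$. Later work treats the parabolic-parabolic system \cite{He}, the coupling with Navier-Stokes near Couette flow \cite{CWWW}, and Couette flow on $\R^3$, where there is no mass threshold \cite{DSW}. As far as we know, all three-dimensional results for shears with $x\in\T$ assume that the mass is strictly subcritical. The case $M=8\pi$ is left open in the remark after \cite[Theorem 2]{BH}. We answer that question on both domains.

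We say that $u\in L^\infty(\T^2)$ \emph{has no plateau} if, for every $a\in\R$, the only $\phi\in H^1(\T^2)$ with $(u-a)\phi=0$ is $\phi=0$.

\begin{theorem}\label{thm:T}
There are absolute constants $\delta_*,C_*>0$ such that the following holds on $\T^3$.
\begin{itemize}
\item[(a)] Let $u\in L^\infty(\T^2)$ have no plateau and let $K\ge1$. There is $A_0=A_0(u,K)$ such that if
\[
0\le n_{in}\le K,\qquad M\le8\pi+\delta_*/K,\qquad A\ge A_0,
\]
then the solution of \eqref{PKS} is global and bounded by a constant depending only on $K$.
\item[(b)] For all large $K$ there is a datum with $0\le n_{in}\le K$ and $M=8\pi+C_*/K$ whose solution blows up in finite time for every $u$ and $A$.
\end{itemize}
\end{theorem}

\begin{remark}
A profile whose level sets have measure zero has no plateau. A profile $u(y_1)$ has no plateau exactly when it is not a.e.\ constant on an interval, because $y_1\mapsto\norm{\phi(y_1,\cdot)}_{L^2}$ is continuous for $\phi\in H^1$.
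\end{remark}

Since the planar problem is globally well posed at $8\pi$, one might expect suppression at $8\pi$ on $\T\times\R^2$ as well. This is false.

\begin{theorem}\label{thm:R}
Let $u:\R^2\to\R$ be Lipschitz and let $A\ge0$. Let $\rho_{in}\in C^\infty(\R^2)$ have mass $8\pi$, with $|\pa^\alpha\rho_{in}|\le C_\alpha\brak y^{-5}$ for all $\alpha$ and $\rho_{in}\gtrsim\brak y^{-p}$ for some $p$. Then there are functions $f_k$, tending to $0$ in the Schwartz space as $k\to\infty$, such that for every large integer $k$ the datum
\[
n_{in}(x,y)=\rho_{in}(y)+\re\big(e^{ikx}f_k(y)\big)
\]
is positive and the solution of \eqref{PKS} on $\T\times\R^2$ blows up in finite time.
\end{theorem}

\begin{remark}
These data have $M=8\pi$ and the same second moment as $\rho_{in}$, and they converge to $\rho_{in}$ in every Sobolev norm. So at $M=8\pi$ there is no amplitude threshold that is locally bounded as a function of the datum, even for the Couette flow $u=y_1$. The strict inequality in \cite[Theorem 2(b)]{BH} is therefore necessary. For $M>8\pi$ every solution with finite second moment blows up, by \eqref{virial} below.
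\end{remark}

\begin{remark}
The perturbations $f_k$ depend on $A$. We do not prove that a single critical datum blows up for all $A$.
\end{remark}

We now describe the proofs. On the torus, the term $-\bar n$ pushes a concentrated mass $8\pi$ apart. This effect is known in the variational theory of the mean field equation \cite{DJLW}. We capture it with a localized second moment, in the spirit of \cite{BCKZ}, whose cut-off is chosen so that the moment increases near Dirac masses. The nonzero modes are controlled by a resolvent form of the criterion of \cite{CKRZ}; compare \cite{Wei}.

On $\T\times\R^2$ the planar solution is a filament whose width tends to zero. At the scale of the filament any fixed shear eventually becomes negligible, and the filament is unstable to beading, like a self-gravitating isothermal cylinder \cite{Na}. In \S\ref{sec:inst} we excite this instability and show that it drives the free energy below its planar minimum. We use logarithmic convexity \cite{AN} and a three-interval argument as in \cite{Si}. Choi and Seo \cite{CS} use backward uniqueness in a related, qualitative way to push solutions below the energy of an unstable equilibrium in two dimensions. In \S\ref{sec:crit} we show that such low energy forces blow-up. As in Winkler's work on radial solutions \cite{Wi}, we bound the energy by a sublinear power of its dissipation. Here this must be done without symmetry and at the sharp energy level. Besides classical tools, the proof uses the planar asymptotics from the preprint \cite{BC}, stated as Theorem \ref{thm:BC}.

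\subsection{Notations}
\subsubsection{Miscellaneous}
Constants $C$ may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. We set $\brak y=(1+|y|^2)^{1/2}$. From now on, integrals over $x\in\T$ use the probability measure $dx/2\pi$, so that $M=\int n$. An integral marked $dy$ is taken at fixed $x$.

\subsubsection{Fourier analysis and functional spaces}
The $x$-average of $n$ is $n_0$, and $n_{\neq}=n-n_0$; the same applies to $c$ and to products. The $L^p$ norm is $\norm\cdot_p$. On $\T\times\R^2$ we set $\cX=L^1\cap L^2$, with norm $\norm\cdot_1+\norm\cdot_2$. There the potential $c_w$ of $w$ is normalized by $(c_w)_0=-\frac1{2\pi}\log|\cdot|*w_0$.

\section{Proof of Theorem \ref{thm:T}}
\subsection{Basic setting and bootstrap}
For bounded data, \eqref{PKS} has a unique local solution, which continues as long as it stays bounded. Assume the hypotheses of part (a), with $M>0$. For a constant $C_\infty\ge K$, let $[0,T_\star)$ be the maximal interval on which
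\begin{equation}\label{boot}
\norm{n(t)}_\infty\le2C_\infty.
\end{equation}

\begin{pro}\label{pro:boot}
There are $C_{L^2},C_\infty$ depending only on $K$, and $\varepsilon(A)$ depending only on $u$ and $A$, with $\varepsilon(A)\to0$ as $A\to\infty$, such that for $A\ge A_0(u,K)$ and $t<T_\star$,
\begin{subequations}
\begin{gather}
\int_0^{T_\star}\norm{n_{\neq}}_2^2\,dt\le C(C_\infty)\varepsilon(A),\qquad\norm{n_{\neq}(t)}_2^2\le\norm{n_{in}}_2^2+1,\label{C1}\\
\norm{n_0(t)}_2\le C_{L^2},\label{C2}\\
\norm{n(t)}_\infty\le C_\infty.\label{C3}
\end{gather}
\end{subequations}
\end{pro}
By the local theory, \eqref{C3} gives $T_\star=\infty$, which is part (a). The constants are chosen in the order $C_{L^2}$, $C_\infty$, $A_0$.

\subsection{Enhanced dissipation estimate \eqref{C1}}
On functions with zero $x$-average, define
\[
\varepsilon(A)=\sup_{\omega\in\R}\norm{(i\omega+Au\pa_x-\Delta)^{-1}}_{H^{-1}\to L^2}.
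\]
\begin{lem}
If $u$ has no plateau, then $\varepsilon(A)\to0$ as $A\to\infty$.
\end{lem}
\begin{proof}
The operator is diagonal in the $x$-frequency. If the claim fails, there are $A_j\to\infty$, $k_j\ne0$, $\omega_j$ and $\phi_j\in H^1(\T^2)$ with $\norm{\phi_j}_2=1$ and
\[
(i\omega_j+iA_jk_ju+k_j^2-\Delta_y)\phi_j=g_j,\qquad\norm{(k_j^2-\Delta_y)^{-1/2}g_j}_2\le C.
\]
Pairing with $\phi_j$ and taking real parts gives $k_j^2+\norm{\na\phi_j}_2^2\le C^2$. Along a subsequence, $k_j=k$ and $\phi_j\to\phi$ in $L^2$, with $0\ne\phi\in H^1$. Dividing by $iA_jk$ gives $(u-a_j)\phi_j\to0$ in $H^{-1}$, where $a_j=-\omega_j/(A_jk)$. Hence $a_j$ is bounded, and a limit point $a$ satisfies $(u-a)\phi=0$. This is a contradiction.
\end{proof}

The nonzero modes solve
\[
(\pa_t+Au\pa_x-\Delta)n_{\neq}=-\na\cdot g,\qquad g=(n_{\neq}\na c_0+n\na c_{\neq})_{\neq},
\]
and $\norm g_2\le C(C_\infty)\norm{n_{\neq}}_2$ by \eqref{boot}. Fix $T<T_\star$, write $\varepsilon=\varepsilon(A)$, and let $\chi(t)=\min(1,t/\varepsilon)$. Then $\chi n_{\neq}$ has zero initial value and forcing $\chi'n_{\neq}-\chi\na\cdot g$. Extend the forcing by zero outside $[0,T]$. Plancherel's theorem in time gives
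\[
\norm{\chi n_{\neq}}_{L^2(0,T;L^2)}\le C(C_\infty)\,\varepsilon\big(\varepsilon^{-1/2}+\norm{\chi n_{\neq}}_{L^2(0,T;L^2)}\big).
\]
For large $A$ the last term is absorbed. Using \eqref{boot} for $t\le\varepsilon$, we obtain the first bound in \eqref{C1}. The second follows by integrating $\frac d{dt}\norm{n_{\neq}}_2^2\le\norm g_2^2$.

\subsection{Zero mode estimate \eqref{C2}}
Write $\rho=n_0$. Then $\pa_t\rho=\Delta\rho-\na\cdot(\rho\na c_0)-\na\cdot f$, where $f=(n_{\neq}\na_yc_{\neq})_0=(n\na_yc_{\neq})_0$. By Cauchy-Schwarz, $|f|^2\le\rho\,(n|\na c_{\neq}|^2)_0$. Hence
\begin{equation}\label{force}
\norm f_1+\norm f_2^2+\int\frac{|f|^2}\rho\le C(C_\infty)\norm{n_{\neq}}_2^2 .
\end{equation}
By \eqref{C1}, the time integral of \eqref{force} tends to zero as $A\to\infty$.

Let $G$ be the Green function of $\T^2$. For $\Psi\in C^{1,1}(\T^2)$, symmetrization gives
\begin{equation}\label{moment}
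\frac d{dt}\int\Psi\rho=\iint\cK(y,y')\rho(y)\rho(y')+\Big(1-\frac M{8\pi}\Big)\int\rho\Delta\Psi+\int f\cdot\na\Psi,
\end{equation}
with the bounded symmetric kernel
\[
\cK(y,y')=\frac{\Delta\Psi(y)+\Delta\Psi(y')}{16\pi}+\frac12\big(\na\Psi(y)-\na\Psi(y')\big)\cdot\na G(y-y').
\]
Below, $|y|$ is the distance to $0$ in $\T^2$.

\begin{lem}\label{lem:Psi}
There are $r_2>0$ and $\Psi\in C^{1,1}(\T^2)$, with $\Psi\approx|y|^2$ and $\Psi=|y|^2/2$ near $0$, such that
\[
\cK(y,y')\gtrsim|y-y'|^2\quad\text{if }|y'|\le r_2,\qquad\qquad\cK(y,y')\lesssim|y|^2+|y'|^2\quad\text{for all }y,y'.
\]
\end{lem}
\begin{proof}
Near $0$ we have $G(z)=-\frac1{2\pi}\log|z|+R(z)$ with $\Delta R=1/(4\pi^2)$. By the symmetries of the square, $8\pi z\cdot\na R=|z|^2/\pi+O(|z|^4)$. Fix $r_0<1$ such that $8\pi z\cdot\na R\ge|z|^2/4$ for $|z|\le r_0$. Put $r_1=\frac{r_0}2e^{-32/r_0^2}$ and define the Lipschitz function
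\[
h(r)=\tfrac1{16}\log^+(r/r_1)\quad(r\le r_0/2),\qquad h(r)=\frac1{r_0r}\quad(r_0/2\le r\le r_0).
\]
Let $\theta=1-r^2h$ for $r\le r_0$ and $\theta=0$ for $r>r_0$. Let $\Psi$ be radial with $\Psi(0)=0$ and $\Psi'=r\theta$.

If $|y|,|y'|<r_1$, then $\cK=\frac12z\cdot\na R(z)\approx|z|^2$, where $z=y-y'$. Since $\cK$ is bounded, this proves the upper bound. If $r_1<r=|y|<r_0$, then
\[
16\pi\cK(y,0)=r\theta'-2\theta+2+8\pi\theta\,y\cdot\na R\ge r^2\big(\theta/4-rh'\big).
\]
For $r<r_0/2$ the bracket is at least $1/16$, since $\theta\ge1/2$. For $r>r_0/2$ it is at least $h\ge1$. If $r>r_0$, then $16\pi\cK(y,0)=2$. Thus $\cK(y,0)\gtrsim1$ for $|y|>r_1$. As $y'\to0$, $\cK(y,y')\to\cK(y,0)$ uniformly in $|y|>r_1$. The lower bound follows for small $r_2$.
\end{proof}

\begin{lem}\label{lem:nonconc}
If $\delta_*$ is small and $A$ is large, there are $r\in(0,1)$ and $m_*<8\pi$, depending only on $K$, such that $\int_{B_r(\xi)}\rho(t)\le m_*$ for all $\xi\in\T^2$ and $t<T_\star$.
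\end{lem}
\begin{proof}
We may assume $7\pi\le M\le9\pi$. Let $W(t)=\min_\xi\int\Psi(y-\xi)\rho(t,y)\,dy$. This function is Lipschitz. At almost every time its derivative is given by \eqref{moment} centered at a minimizer, which we translate to $0$.

The mass outside $B_{r_2}$ is $O(W)$. Suppose $W$ is below a small absolute constant. By Lemma \ref{lem:Psi} and the definition of $W$, pairs with $|y'|\le r_2$ contribute at least $W/C$ to the double integral in \eqref{moment}. Pairs with $|y|\le r_2<|y'|$ contribute a nonnegative amount, and the remaining pairs contribute $O(W^2)$. Also $\int\rho\Delta\Psi=2M+O(W)>0$. So there is an absolute $W_*>0$ such that
\[
W'\ge W/C-C(M-8\pi)_+-C\norm f_1\qquad\text{whenever }W\le W_*.
\]
Since $\rho(0)\le K$, we have $W(0)\gtrsim1/K$. Choose an absolute $\gamma>0$ with $2\gamma/K\le\min(W(0),W_*)$. If $\delta_*$ is small compared with $\gamma$, then $W'\ge-C\norm f_1$ whenever $\gamma/K\le W\le2\gamma/K$. By \eqref{force}, $W\ge\gamma/K$ on $[0,T_\star)$ for large $A$.

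For every $\xi$ we now have $\gamma/K\le Cr^2+C\big(M-\int_{B_r(\xi)}\rho\big)$. Take $Cr^2=\gamma/(2K)$ and $\delta_*\le\gamma/(4C)$. Then $\int_{B_r(\xi)}\rho\le8\pi-\gamma/(4CK)$.
\end{proof}

The free energy $\cF[\rho]=\int\rho\log\rho-\frac12\int\rho\,G*\rho$ satisfies
\[
\frac d{dt}\cF[\rho]=-\int\rho|\na(\log\rho-c_0)|^2+\int f\cdot\na(\log\rho-c_0)\le\frac14\int\frac{|f|^2}\rho .
\]
Hence $\cF[\rho]\le C(K)$ for large $A$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} gives, for $g\ge0$ on $\R^2$ of mass $m\le8\pi$,
\[
\frac1{4\pi}\iint g(y)g(y')\log\frac1{|y-y'|}\le\frac m{8\pi}\int g\log g+C.
\]
Apply it to $g=\rho1_{B_r(\xi)}$, integrate in $\xi$, and divide by $|B_r|$. On the left, the logarithm acquires the factor $|B_r(y)\cap B_r(y')|/|B_r|=1+O(|y-y'|/r)$. The resulting kernel differs from $G/2$ by a bounded function. By Lemma \ref{lem:nonconc},
\[
\frac12\int\rho\,G*\rho\le\frac{m_*}{8\pi}\int\rho\log^+\rho+C(K),\qquad\text{and so}\qquad\int\rho\log^+\rho\le C(K).
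\]
For $H>1$, the Gagliardo-Nirenberg inequality now gives
\[
\norm\rho_3^3\lesssim\norm{(\rho-H)_+}_1\norm\rho_{H^1}^2+H^2\le\frac{C(K)}{\log H}\norm\rho_{H^1}^2+H^2 .
\]
Taking $H=H(K)$ large and using Nash's inequality, we get
\[
\frac d{dt}\norm\rho_2^2\le-\norm{\na\rho}_2^2+\norm\rho_3^3+\norm f_2^2\le-\norm\rho_2^2+C(K)+\norm f_2^2 .
\]
With \eqref{force}, this proves \eqref{C2} for large $A$, with $C_{L^2}$ independent of $C_\infty$.

\subsection{Remainder of the proof of Theorem \ref{thm:T}}
By \eqref{C1} and \eqref{C2}, $\norm n_2\le C(K)$. The shear drops out of the $L^p$ estimates: for $p\ge2$,
\[
\frac d{dt}\int n^p+2\norm{\na n^{p/2}}_2^2\le p\int n^{p+1}\le p\norm n_2\norm{n^{p/2}}_4^2 .
\]
The exponent $4$ is below the Sobolev exponent $6$, so Moser iteration bounds $\norm n_\infty$ in terms of $K$ alone. Taking this bound as $C_\infty$ proves \eqref{C3}, and hence part (a).

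For (b), let $M=8\pi+C_*/K\le9\pi$ and $n_{in}=K1_B(y)$, where $B$ is the disc of area $M/K$ centered at $0$. The solution is independent of $x$, so $f=0$. The moment $V=\int\Psi\rho$ satisfies $V(0)\le C/K$. By \eqref{moment} and Lemma \ref{lem:Psi}, $V'\le CV-C_*/K$ while $V$ is small. If $C_*$ and then $K$ are large, $V$ would become negative in finite time. So the solution is not global. \qed

\section{Proof of Theorem \ref{thm:R}: a blow-up criterion}\label{sec:crit}
\subsection{Basic setting}
From now on the domain is $\T\times\R^2$. After a Galilean transformation, $u(0)=0$. Duhamel's formula and the estimates of the Appendix give local solutions, which continue as long as $\norm n_2$ is bounded. For the data of Theorem \ref{thm:R} they are positive and classical, and
\begin{equation}\label{decay}
n+|\na n|\lesssim\brak y^{-5}
\end{equation}
locally uniformly for positive times. All densities $n$ in this section are positive, $C^1$, and satisfy \eqref{decay}. The planar steady states are
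\[
Q_\lambda=\frac{8\lambda^2}{(\lambda^2+|y|^2)^2},\qquad Q=Q_1,\qquad c_Q=-2\log(1+|y|^2).
\]
The free energy $\cF[n]=\int n\log n-\frac12\int nc$ takes the value $\cF_*=8\pi(\log8-1)$ at every $Q_\lambda$. Let $\Upsilon(y)=|y|^2/2$ for $|y|\le1$ and $\Upsilon(y)=|y|-1/2$ otherwise. Define
\begin{gather*}
E=\cF_*-\cF[n],\qquad J=\na n-n\na c,\qquad D=\int\frac{|J|^2}n,\\
Z=\norm{\pa_xc}_2^2,\qquad I=\int|y|^2n,\qquad P=\int\Upsilon n .
\end{gather*}

\begin{pro}\label{pro:crit}
Given $u$, $A$, $I_0$ and $E_0>0$, there is $\eta>0$ with the following property. Let $n$ be a solution with $M=8\pi$ and $I(0)\le I_0$ which is $2\pi/k$-periodic in $x$, where $k\ge1/\eta$. If $E(t_0)\ge E_0$ and $P(t_0)\le\eta$, then $n$ blows up no later than $t_0+1$.
\end{pro}

We first record some identities. Regard $n$ as a periodic function of $X=(x,y)\in\R^3$, so that $\na c$ is its Newtonian field. On pairs $(X,X')$ modulo simultaneous translation by a period, set
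\[
d\nu=\frac{n(X)n(X')}{8\pi|X-X'|}\frac{dX\,dX'}{2\pi},\qquad[V]=\frac{(V(X)-V(X'))\cdot(X-X')}{|X-X'|^2},\qquad\theta=\frac{|y-y'|^2}{|X-X'|^2},
\]
where $dX$ and $dX'$ are Lebesgue measure. For a periodic Lipschitz field $V$, symmetrization gives
\begin{equation}\label{sym}
\iint[V]\,d\nu=\int n\,\na\cdot V+\int J\cdot V.
\end{equation}
The kernel $|y|^2/(8\pi|X|^3)$ has integral $1/(4\pi)$ over $x\in\R$. At $x$-frequency $l\ne0$ its Fourier transform is $l^2/(l^2+|\xi|^2)^2$. Therefore
\begin{equation}\label{virial}
\iint\theta\,d\nu=\frac{M^2}{4\pi}+Z,\qquad\frac{dI}{dt}=4M-\frac{M^2}{2\pi}-2Z.
\end{equation}
For the rest of the paper $M=8\pi$, so $I\le I_0$.

Since $\Upsilon$ is convex, $[\na\Upsilon]\ge0$. Keep only the pairs with $|y|,|y'|\le1$, and apply the first identity in \eqref{virial} to $n1_{|y|\le1}$, whose mass we call $M_1$. This gives
\begin{equation}\label{tight}
P'\le16\pi-\frac{M_1^2}{4\pi}\le4(8\pi-M_1)\le8P.
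\end{equation}
Finally, with $C_A=\frac12A^2\norm{\na u}_\infty^2I_0$ and $J_x$ the $x$-component of $J$,
\begin{equation}\label{energy}
E'=D-A\int uJ_x\ge\frac D2-C_A.
\end{equation}

\subsection{Estimate on the free energy}
\begin{lem}\label{lem:E}
For each $\ep\in(0,1/2)$ there is $C_\ep$ such that every $2\pi/k$-periodic density with $M=8\pi$ satisfies
\[
E\le24\pi\ep+C_\ep\big(Z+\sqrt D/k\big).
\]
\end{lem}
\begin{proof}
\emph{Step 1: slices.} For $\phi=c_Q+v$ on $\R^2$, with $v$ bounded and $\na v\in L^2$, put
\[
\mathfrak e[\phi]=\int\big(\tfrac12|\na_yv|^2+Qv\big)dy,\qquad\Lambda[\phi]=\log\Big(\frac1\pi\int e^\phi dy\Big).
\]
Onofri's inequality \cite{On} states that $8\pi\Lambda[\phi]\le\mathfrak e[\phi]$; for its use in the planar problem see \cite{CC}. By \eqref{decay}, $v=c-c_Q$ satisfies $|v|\lesssim\brak y^{-1}$ and $|\na v|\lesssim\brak y^{-2}$. Define
\[
m(x)=\int n\,dy,\quad q(x)=\int|\pa_xc|^2dy,\quad8\pi\Lambda_*=\min_x\mathfrak e[c(x,\cdot)],\quad a(x)=\mathfrak e[c(x,\cdot)]-8\pi\Lambda_*.
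\]
Using $n=-\Delta c$, we find $\int J_x\,dy=(m+q/2-a)'$. Integrate from a zero of $a$ over less than one period, and use $\norm J_1\le\sqrt{8\pi D}$. This gives
\begin{equation}\label{tension}
0\le a\le m+b,\qquad b(x):=q(x)/2+C\sqrt D/k.
\end{equation}
From $n=Q-\Delta v$ and $\int Qc_Q=-16\pi$ we get $\frac12\int nc=-8\pi+\int_\T\mathfrak e[c]+Z/2$. Hence
\[
E=8\pi\log8+\int n(c-\log n)-8\pi\Lambda_*-\int_\T a-Z/2.
\]
On each slice, Jensen's inequality gives $\int n(\phi-\log n)\,dy\le m\Lambda[\phi]+m\log(\pi/m)$. So any $\phi(x,y)$ with $\Lambda[\phi(x,\cdot)]\le\Lambda_*$ for all $x$ satisfies
\begin{equation}\label{dual}
E\le\int\na c\cdot\na(c-\phi)-\int_\T a-\int_\T m\log\frac m{8\pi},
\end{equation}
provided $c-\phi$ is Lipschitz and decays. We construct such a $\phi$ by lowering $c$ where it is large.

\emph{Step 2: truncation.} For a function $g$ with $g(0)=0$ and $g'(0)=1$, and for $\sigma=\sigma(x)\ge0$, write
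\[
z=\sigma e^c,\qquad T_{g,\sigma}c=\log\frac{g(z)}\sigma,\qquad p_g(z)=1-\frac{zg'(z)}{g(z)},
\]
with $T_{g,0}c=c$. Then
\begin{equation}\label{chain}
\na_yT_{g,\sigma}c=(1-p_g)\na_yc,\qquad\pa_xT_{g,\sigma}c=(1-p_g)\pa_xc-p_g\,\sigma'/\sigma.
\end{equation}
Suppose $g$ is smooth and $g\approx p_g\approx\min(z,1)$. Let $\sigma(x)$ be the least value for which $\Lambda[T_{g,\sigma}c]$ is at most a given constant. The integral $\int\sigma^{-1}g(\sigma e^c)dy$ is $C^1$ in $(\sigma,x)$, has negative $\sigma$-derivative on $[0,\infty)$, and tends to $0$ as $\sigma\to\infty$. So $\sigma$ is Lipschitz. Where $\sigma>0$, differentiating the constraint gives
\[
\frac{\sigma'}\sigma\int gp_g\,dy=\int g(1-p_g)\pa_xc\,dy .
\]
By Cauchy-Schwarz,
\begin{equation}\label{level}
|\sigma'/\sigma|\,\norm{\min(z,1)}_{L^2_y}\le C_g\norm{\pa_xc}_{L^2_y}.
\end{equation}

With $L\ge1$ to be chosen depending on $\ep$, let
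\[
g_1=\frac z{(1+z)^\ep},\qquad g_2=\frac{g_1}{1+g_1/L},\qquad g_3=\frac z{1+z}.
\]
Then $p_{g_1}=\ep z/(1+z)$, $1-p_{g_2}=(1-p_{g_1})/(1+g_1/L)$ and $p_{g_3}=g_3$. So the preceding paragraph applies to $g_2$ and $g_3$. Define $\phi$ in two stages.
\begin{itemize}
\item Let $\sigma$ be least with $\Lambda[T_{g_2,\sigma}c]\le\Lambda_*-\ep$, and put $\phi_1=T_{g_1,\sigma}c$.
\item Let $\tau$ be least with $\Lambda[T_{g_3,\tau}\phi_1]\le\Lambda_*$, and put $\phi=T_{g_3,\tau}\phi_1$.
\end{itemize}
Then $c-\phi$ and its gradient are $O(\brak y^{-4})$. Applying \eqref{chain} and \eqref{level} at each stage gives
\begin{equation}\label{xpart}
\norm{\pa_x\phi}_{L^2_y}\le C_\ep\sqrt q,\qquad\text{so}\qquad\int\pa_xc\,\pa_x(c-\phi)\le C_\ep Z.
\end{equation}

\emph{Step 3: the $y$-derivatives.} We have $\na_y\phi=(1-\beta)\na_yc$ with $p_{g_1}(z)\le\beta\le1$, where $z=\sigma e^c$. We claim that on every slice
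\begin{equation}\label{ypart}
\int\beta|\na_yc|^2dy\le(1+\ep)a+a1_{a>H}+16\pi\ep,\qquad H:=16\pi e^3.
\end{equation}
If $\sigma=0$, then $\tau=0$ and $\beta=0$. If $\sigma>0$, then $\Lambda[\phi]\ge\Lambda_*-\ep$, because $g_1\ge g_2$. Onofri's inequality then gives
\begin{equation}\label{gain}
\int\beta(1-\beta/2)|\na_yc|^2dy=\mathfrak e[c]-\mathfrak e[\phi]\le a+8\pi\ep.
\end{equation}
This proves \eqref{ypart} when $a>H$.

Suppose $a\le H$. On $\Omega=\{z>1\}$ we have $\beta\ge\ep/2$, so \eqref{gain} bounds $\int_\Omega|\na_y\log z|^2dy$ by $C/\ep$. Moser's inequality \cite{Mo} implies $\int_\Omega e^{2w}\le C|\Omega|\exp(\norm{\na w}_2^2/4\pi)$ for $w\in H_0^1(\Omega)$. Apply it to $w=\log z$, and note that $g_2\ge\frac13\min(z,1)$. We obtain $\int z^2dy\le C'_\ep\int g_2\,dy$, with $C'_\ep$ independent of $L$. Since $g_1-g_2\le z^2/L$, the choice $L=1+C'_\ep/\ep$ gives $\int g_1\,dy\le e^\ep\int g_2\,dy$. This says that $\Lambda[\phi_1]\le\Lambda_*$. Hence $\tau=0$ and $\beta\le\ep$, and \eqref{gain} gives \eqref{ypart}.

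\emph{Step 4: conclusion.} By \eqref{tension} and the choice of $H$,
\[
a1_{a>H}\le2m1_{m>H/2}+2b\le\Big(m\log\frac m{8\pi}-m+8\pi\Big)+2b.
\]
Insert this, \eqref{xpart} and \eqref{ypart} into \eqref{dual}, and use $\int_\T m=8\pi$. We get
\[
E\le\ep\int_\T a+16\pi\ep+2\int_\T b+C_\ep Z.
\]
One more use of \eqref{tension} proves the lemma.
\end{proof}

\subsection{Estimate on $\pa_xc$}
Taking $V=(0,y)$ in \eqref{sym} gives $Z\le\sqrt{ID}$. This is too weak, since $I$ does not become small as the filament concentrates. The next lemma removes the far field.

\begin{lem}\label{lem:Z}
If $M=8\pi$ and $P$ is below an absolute constant, then $Z\le CP^{1/4}(1+\sqrt D)$.
\end{lem}
\begin{proof}
Put $\ep=\sqrt P$. The mass in $\{|y|>1\}$ is at most $2\ep^2$. Write $n(B)$ for the Lebesgue integral of $n$ over a ball $B\subset\R^3$. For $|y|\ge2$ let
\[
r(X)=\sup\{r\in[0,1]:n(B_r(X))\ge\ep r\}.
\]
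By Vitali's lemma, the balls $B_{r(X)}(X)$ are covered, modulo the period, by balls whose radii sum to $O(\ep)$. Their union therefore projects onto the three axes in sets $\Omega_0\subset\T$ and $\Omega_1,\Omega_2\subset\R$ of measure $O(\ep)$. Call a pair \emph{close} if $|y|\ge2$ and $|X-X'|<r(X)$. The segment joining a close pair projects into each $\Omega_j$.

Let $0\le\chi(y)\le1$ be smooth, with $\chi=0$ for $|y|\le2$ and $\chi=1$ for $|y|\ge3$. Set
\[
\cE=\iint_{|X-X'|<1}\chi(y)^2d\nu,\qquad\Gamma=\iint_{r(X)\le|X-X'|<1}\chi(y)^2d\nu.
\]
Both are finite. We prove
\begin{align}
Z&\le\Gamma+C\ep(1+\sqrt D),\label{Z1}\\
\cE&\le\Gamma+C(1+\sqrt D+Z)+C\ep\,\cE,\label{Z2}\\
\Gamma&\le C\sqrt\ep\,(1+\sqrt D+\cE).\label{Z3}
\end{align}
For small $\ep$, the last two give $\Gamma\le C\sqrt\ep(1+\sqrt D+Z)$, and then \eqref{Z1} gives the lemma.

\emph{Proof of \eqref{Z1}.} Take $V=(0,F_1(y_1),F_2(y_2))$, where $F_j(0)=0$ and $F_j'$ is the indicator of $[-4,4]\cup\Omega_j$. Then $\na\cdot V\le2$ and $|V|\lesssim\min(|y|,1)$. So \eqref{sym} gives $\iint[V]d\nu\le16\pi+C\ep\sqrt D$. We have $[V]\ge0$ for all pairs, and $[V]=\theta$ for close pairs and for pairs with $|y|,|y'|\le4$. Among the other pairs, those with $|X-X'|<1$ contribute at most $\Gamma$ to $\iint\theta\,d\nu$. Those with $|X-X'|\ge1$ contribute $O(\ep^2)$, because the kernel summed over periods is bounded and one point lies in $\{|y|>4\}$. Now use \eqref{virial}.

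\emph{Proof of \eqref{Z2}.} Take $V=(\chi(y)^2F_0(x),0,0)$, where $F_0(0)=0$ and $F_0'$ is $1_{\Omega_0}$ minus its mean. Then $|F_0|\lesssim\ep$, and \eqref{sym} gives $\iint[V]d\nu\le C(1+\sqrt D)$. Pairs with $|X-X'|\ge1$ contribute $O(1)$. For $|X-X'|<1$, the bound $|\chi(y)^2-\chi(y')^2|\lesssim\chi(y)|y-y'|+|y-y'|^2$ gives
\[
[V]\ge\chi(y)^2(1-\theta)1_{\rm close}-C\ep\big(\chi(y)^2+\theta\big).
\]
Integrate this and use $\iint\theta\,d\nu=16\pi+Z$. We obtain the required bound on $\iint_{\rm close}\chi^2d\nu=\cE-\Gamma$.

\emph{Proof of \eqref{Z3}.} Let $\cM n$ be the maximal function over radii at most $1$. As in Hedberg's inequality \cite{Hed},
\[
\int_{r(X)\le|X-X'|<1}\frac{n(X')\,dX'}{|X-X'|}\le\ep+\int_0^1\min\Big(\frac\ep r,Cr\cM n(X)\Big)dr\lesssim\sqrt\ep\,\big(1+\log^+\cM n(X)\big).
\]
We use twice the inequality $ab\le a\log^+a+e^b-1$ for $a,b\ge0$. First, with $b=\frac12\log^+\cM n$ and the weak $L^1$ bound for $\cM$, it gives
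\[
\int\chi^2n\log^+\cM n\le2S+C,\qquad S:=\int\chi^2n\log^+n.
\]
It remains to show $S\lesssim1+\sqrt D+\cE$. Let $w\ge0$ be the convolution of $n$ with $1/(4\pi|X|)$ cut off smoothly inside the unit ball. Then $|\na(c-w)|\le C$ and $\int\chi^2nw\le2\cE$. Since
\[
\na(ne^{-w})=e^{-w}\big(J+n\na(c-w)\big),
\]
the embedding $W^{1,1}\subset L^{3/2}$ lets us write $n=C(1+\sqrt D)e^wh$ with $\norm h_{3/2}\le1$. The choice $b=\frac32\log^+h$ gives $\int\chi^2n\log^+h\le\frac23(S+1)$. Thus $S\le2\cE+C(1+\sqrt D)+\frac23S$, as needed.
\end{proof}

\subsection{Proof of Proposition \ref{pro:crit}}
Suppose the solution exists on $[t_0,t_0+1]$. There $P\le e^8\eta$, by \eqref{tight}. Apply Lemma \ref{lem:E} with a fixed $\ep\le E_0/(96\pi)$, and then Lemma \ref{lem:Z}. For any $\gamma>0$ we obtain $E\le E_0/2+\gamma\sqrt D$, provided $\eta$ is small. If $\gamma$ is small, \eqref{energy} shows that whenever $E\ge E_0$,
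\[
E'\ge\frac{E^2}{8\gamma^2}-C_A\ge\frac{E^2}{16\gamma^2}.
\]
So $E$ becomes infinite within time $16\gamma^2/E_0<1$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:R}: instability of the filament}\label{sec:inst}
\subsection{Basic setting}
We may assume that $\rho_{in}$ has center of mass $0$. Let $\rho(t,y)$ be the planar solution with datum $\rho_{in}$, and let $I_0$ be its conserved second moment.

\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{thm:BC}
A planar solution with mass $8\pi$, center of mass $0$ and second moment $I_0<\infty$ is global. For large $t$ it has the form $Q_{\lambda(t)}(\cdot-\xi(t))+\tilde\rho(t)$, where, for every $\ep>0$,
\[
\lambda(t)=\sqrt{\frac{I_0}{8\pi}}\,\frac{1+o(1)}{\sqrt{\log t}},\qquad\norm{\tilde\rho}_1+\lambda^2\norm{\tilde\rho}_\infty\lesssim t^{-1+\ep},\qquad|\xi|\lesssim t^{-1/2+\ep}.
\]
\end{theorem}
In particular, for large $t$,
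\begin{equation}\label{planar}
\norm{\rho(t)-Q_{\lambda(t)}}_{L^1\cap L^\infty}\lesssim t^{-1/4}.
\end{equation}

Stereographic projection turns $\int(|\na\psi|^2-Q\psi^2)\,dy$ into $\int_{S^2}(|\na\psi|^2-2\psi^2)$. This form is nonnegative when $\int Q\psi=0$ and negative on constants. So $-\Delta-Q$ has exactly one negative eigenvalue, which we call $-\kappa^2$. For $-\Delta-Q_\mu$ that eigenvalue is $-\kappa^2/\mu^2$.

For a large integer $k$, define $T$ by $k\sqrt{I_0/(8\pi\log T)}=0.95\kappa$, and put $\ell=\log T\approx k^2$. Since $0.95/\sqrt{3.3}>0.52$,
\begin{equation}\label{window}
k\lambda(t)\in\mathcal I:=[0.51\kappa,\,0.96\kappa]\qquad\text{for }T\le t\le T^{3.3}.
\end{equation}
We shall see that in this window the frequency $k$ is unstable and its higher multiples are not. Exciting it at time $T$ costs a factor $e^{T^{3.1}}$, and the window is long enough to recover this loss. In this section constants may depend on $u$, $A$ and $\rho_{in}$, but not on $k$.

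\subsection{Linearization at the filament}
Let $\cB w=-w\na c_{Q_\mu}-Q_\mu\na c_w$ and $\cL_\mu=\Delta+\na\cdot\cB$, acting on $\cX$.

\begin{lem}\label{lem:spec}
There are $a,C_0>0$ and, for $\mu\in\mathcal I$, complementary projections $\Pi^u_\mu,\Pi^s_\mu$, norm continuous in $\mu$, such that for all integers $j\ge0$,
\[
\norm{\Pi^s_\mu e^{j\cL_\mu}w}_\cX\le C_0e^{aj}\norm w_\cX,\qquad\norm{e^{j\cL_\mu}w}_\cX\ge C_0^{-1}e^{3aj}\norm{\Pi_\mu^uw}_\cX.
\]
The range of $\Pi^u_\mu$ is finite dimensional and contains a nonzero function $\re(e^{ix}f(y))$.
\end{lem}
\begin{proof}
By Duhamel's formula and Lemma \ref{lem:ell}, $e^{\cL_\mu}-e^\Delta$ is compact and norm continuous in $\mu$. So the spectrum of $e^{\cL_\mu}$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. On the $x$-frequencies $\pm1$ this holds outside the disc of radius $e^{-1}$. Each such eigenvalue comes from an eigenfunction $e^{ilx}f(y)$ of $\cL_\mu$, with eigenvalue $\zeta$ and $\re\zeta>-l^2$. If $e^{ilx}\psi$ is its potential, then
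\[
(\zeta+l^2-\Delta)f=-\na c_{Q_\mu}\cdot\na f+2Q_\mu f-\na Q_\mu\cdot\na\psi.
\]
The Green function of the left side decays exponentially and the coefficients on the right vanish at infinity. Hence $|f|+|\na f|\lesssim\brak y^{-5}$. With $g=f/Q_\mu-\psi$, the equation reads $\zeta f=\na\cdot(Q_\mu\na g)-l^2Q_\mu g$. Therefore
\begin{equation}\label{hess}
\zeta H_l(f)=-\int Q_\mu\big(|\na g|^2+l^2|g|^2\big),\qquad H_l(f):=\int\frac{|f|^2}{Q_\mu}-\int f\bar\psi\in\R.
\end{equation}

Suppose $\re\zeta>0$ and $|l|\ne1$. If $|l|\ge2$, then $|l|>\kappa/\mu$, so
\[
\int Q_\mu|\psi|^2\le\int\big(|\na\psi|^2+l^2|\psi|^2\big)=\int f\bar\psi.
\]
If $l=0$, then $\int f=0$, and the same holds after subtracting from $\psi$ its mean with respect to $Q_\mu$. In both cases Cauchy-Schwarz gives $H_l(f)\ge0$. Then the right side of \eqref{hess} vanishes, so $\zeta f=0$, which is impossible.

Suppose $|l|=1$ and $\re\zeta=0$. The real part of \eqref{hess} gives $g=0$, so $(-\Delta-Q_\mu)\psi=-\psi$. This is impossible since $\mu\ne\kappa$.

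Next let $\psi_*$ be the ground state of $-\Delta-Q_\mu$, and take $f=Q_\mu\psi_*$. Since $\kappa/\mu>1$,
\[
\int f(1-\Delta)^{-1}f>\int f(\kappa^2/\mu^2-\Delta)^{-1}f=\int f^2/Q_\mu,
\]
so $H_1(f)<0$. The computation behind \eqref{hess} shows that $H_1$ is nonincreasing along the linear flow, and $H_1\ge-\norm\cdot_2^2$. So the solution starting from $e^{ix}f$ does not decay. Hence $e^{\cL_\mu}$ has an eigenvalue of modulus greater than $1$ at frequency $1$.

All spectrum outside the unit disc thus belongs to the frequencies $\pm1$, which have no spectrum on the unit circle. By compactness of $\mathcal I$, there is $a>0$ such that no $e^{\cL_\mu}$ has spectrum in $1<|z|\le e^{3a}$. The Riesz projections have the stated properties.
\end{proof}

Fix a large integer $L$ such that $\Theta=e^{2aL}$ satisfies
\begin{equation}\label{L}
\Theta\ge20,\qquad C_0(e^{aL}+3)\le\frac\Theta{20},\qquad\frac{19}{20}C_0^{-1}e^{3aL}-3\ge\Theta.
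\end{equation}
An unbounded shear is not a small perturbation in operator norm. However, its effect is bounded independently of $L$, and this suffices.

\begin{lem}\label{lem:step}
There is $\delta>0$ with the following property. Let $N$ and $\bar N$ solve \eqref{PKS} on $[0,L]$ with $Au$ replaced by $U$, where $U(0)=0$ and $\norm{\na U}_\infty\le\delta$. Let $w=N-\bar N$. If $\mu\in\mathcal I$, $\sup_{[0,L]}\norm{\bar N-Q_\mu}_\cX\le\delta$ and $\norm{w(0)}_\cX\le\delta$, then
\[
\norm{w(L)-e^{L\cL_\mu}w(0)}_\cX\le3\norm{w(0)}_\cX.
\]
\end{lem}
\begin{proof}
Let $S_U(s)=e^{s(\Delta-U\pa_x)}$. Let $w^U$ solve $\pa_sw^U+U\pa_xw^U=\cL_\mu w^U$ with datum $w(0)$, and let $w^0$ be the same with $U=0$. By Lemmas \ref{lem:ell} and \ref{lem:heat} and the singular Gr\"onwall inequality, $\norm{w-w^U}_\cX\le C_L\delta\norm{w(0)}_\cX$. The function $d=w^U-w^0-(S_U-S_0)w(0)$ satisfies
\[
d(s)=\int_0^sS_U(s-s')\na\cdot\cB\big(d+(S_U-S_0)w(0)\big)(s')\,ds'+\int_0^s(S_U-S_0)(s-s')\na\cdot\cB w^0(s')\,ds'.
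\]
By the same lemmas, $\cB(S_U-S_0)(s)$ and $\sqrt s\,(S_U-S_0)(s)\na\cdot\cB$ tend to $0$ in norm as $\delta\to0$, uniformly for $s\le L$. Gr\"onwall's inequality gives $\norm d_\cX=o(1)\norm{w(0)}_\cX$. Finally, $\norm{S_U-S_0}_{\cX\to\cX}\le2$.
\end{proof}

\subsection{Exciting the unstable mode}
Let $\bar c=c_\rho$. Linearizing \eqref{PKS} at $\rho$ in the direction $e^{ikx}f$ gives
\begin{equation}\label{lin}
\pa_tf=\Delta f-k^2f-iAkuf-\na\bar c\cdot\na f+2\rho f-\na\rho\cdot\na(k^2-\Delta)^{-1}f.
\end{equation}

\begin{lem}\label{lem:seed}
Let $v\in C_c^\infty(\R^2)$. For large $k$ there is a solution of \eqref{lin} such that each Schwartz seminorm of $f(0)$ is $O(e^{2T^{3.1}})$, and $\norm{f(T)-k^2v(k\,\cdot)}_\cX\to0$ as $k\to\infty$.
\end{lem}
\begin{proof}
On $[0,T]$, \eqref{planar} and parabolic regularity give $\norm\rho_{W^{1,\infty}}\le\ell^C$. We have $\pa_t\bar c=-\rho-\na\cdot(-\Delta)^{-1}(\rho\na\bar c)$. Using also the bound on the second moment, we get
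\[
|\na\bar c|+|\Delta\bar c|+|\pa_t\bar c|\le\ell^C,\qquad\ell^{-C}\le\brak y^4e^{\bar c}\le\ell^C.
\]
Put $\varpi=\brak{y/\sqrt T}$, $b=\bar c/2-\varpi$ and $f=e^bg$. Then \eqref{lin} becomes
\[
\pa_tg=\Delta g-\mathcal Ag+R(t)g,\qquad\mathcal A=2\na\varpi\cdot\na+\Delta\varpi+iAku.
\]
Here $\mathcal A$ is skew-symmetric on $L^2$, and $\norm{R(t)}_{L^2\to L^2}\le\ell^C$. For the nonlocal part of $R$ this follows from Schur's test: the kernel of $\na(k^2-\Delta)^{-1}$ is $O(|z|^{-1}e^{-k|z|/2})$, and $e^{b(y+z)-b(y)}\le\ell^C\brak z^2e^{|z|}$.

Let $\mathcal S$ be the map $g(0)\mapsto g(T)$. Let $g_*=e^{-b(T)}k^2v(k\,\cdot)$, and let $\Pi$ be the Fourier projection onto $|\xi|\le T^2$. We claim that for all $h_{in}\in L^2$,
\begin{equation}\label{obs}
|\brak{h_{in},g_*}|\le T^{-1/10}\norm{h_{in}}_2+e^{T^{3.1}}\norm{\Pi\mathcal S^*h_{in}}_2.
\end{equation}
We may assume that $h_{in}\in C_c^\infty$, $\norm{h_{in}}_2=1$ and $|\brak{h_{in},g_*}|>T^{-1/10}$. Then $\mathcal S^*h_{in}=h(T)$, where
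\[
\pa_sh=\Delta h+\mathcal Ah+R(T-s)^*h,\qquad h(0)=h_{in}.
\]
On $[0,T^{-1/5}]$ the energy estimate gives $\norm h_2\le2$ and $\int\norm{\na h}_2^2\,ds\le1$. Both $g_*$ and $(\Delta-\mathcal A+R)g_*$ have $L^2$ norm at most $\ell^C$. So on this interval $|\brak{h,g_*}|\ge\frac12T^{-1/10}$, and $\norm h_2\ge\ell^{-C}T^{-1/10}$. Hence the quotient $\omega=\norm{\na h}_2^2/\norm h_2^2$ satisfies $\omega(s_0)\le T$ at some $s_0\le T^{-1/5}$.

By skew-symmetry,
\[
\tfrac12\omega'\norm h_2^2=-\norm{(\Delta+\omega)h}_2^2-\re\brak{R^*h,(\Delta+\omega)h}+\re\brak{[\na,\mathcal A]h,\na h}.
\]
Since $|\na^2\varpi|\lesssim1/T$ and $u$ is Lipschitz, this gives $\omega'\le C\omega/T+\ell^C(1+\sqrt\omega)$. Therefore $\omega\le\ell^CT^2$ on $[s_0,T]$. From $(\log\norm h_2)'\ge-\omega-\ell^C$ we get $\norm{h(T)}_2\ge\exp(-\ell^CT^3)$. Moreover $\omega(T)\le T^4/2$, so $\norm{\Pi h(T)}_2^2\ge\frac12\norm{h(T)}_2^2$. This proves \eqref{obs}.

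By the Hahn-Banach theorem, \eqref{obs} yields $g(0)=\Pi g(0)$ with $\norm{g(0)}_2\le e^{T^{3.1}}$ and $\norm{g(T)-g_*}_2\le T^{-1/10}$. Since $e^b\le\ell^C\brak y^{-2}$, we have $\norm{f(T)-k^2v(k\,\cdot)}_\cX\le\ell^CT^{-1/10}$. By Bernstein's inequality and the factor $e^{-\varpi}$, each Schwartz seminorm of $f(0)$ is at most $CT^Ce^{T^{3.1}}$.
\end{proof}

\subsection{Remainder of the proof of Theorem \ref{thm:R}}
\emph{Step 1: the data.} By Lemma \ref{lem:spec} and density, there is $v\in C_c^\infty$ such that $v_*=\re(e^{ix}v)$ satisfies
\[
\norm{\Pi^s_{0.95\kappa}v_*}_\cX<\tfrac1{20}\norm{v_*}_\cX.
\]
Take $f$ from Lemma \ref{lem:seed}, and set $\ep=e^{-T^{3.2}}$ and $f_k=\ep f(0)$. Then $f_k\to0$ in the Schwartz space, so $n_{in}>0$ for large $k$. The solution $n$ is $2\pi/k$-periodic in $x$, with $M=8\pi$ and $I(0)=I_0$. Suppose, for a contradiction, that $n$ is global along a sequence $k\to\infty$.

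On $[0,T]$ we have $\norm\rho_\cX\le\ell^C$. Apply Lemmas \ref{lem:ell} and \ref{lem:heat} on successive intervals of length $\ell^{-C}$. This gives $\norm{n-\rho}_\cX\le e^{\ell^CT}\norm{f_k}_\cX\ll1$, and then
\begin{equation}\label{early}
\norm{n(T)-\rho(T)-\ep\re(e^{ikx}f(T))}_\cX\le e^{\ell^CT}\norm{f_k}_\cX^2=o(\ep).
\end{equation}

\emph{Step 2: growth.} Rescale by
\[
N(s,x,y)=k^{-2}n(T+s/k^2,x/k,y/k),
\]
and define $\bar N$ from $\rho$ in the same way. Both solve \eqref{PKS} on $\T\times\R^2$ with the shear $U=Ak^{-1}u(\cdot/k)$, and $\norm{\na U}_\infty=O(k^{-2})$. Since $M=8\pi$, this rescaling preserves $\cF$ and $\int D\,dt$.

Let $w^{(j)}=(N-\bar N)(jL)$ and $\mu_j=k\lambda(T+jL/k^2)$. Consider indices $j\le CT^{3.2}$, which correspond to times inside the window \eqref{window}. By Theorem \ref{thm:BC}, $\bar N$ is within $o(1)$ of $Q_{\mu_j}$ in $\cX$ on $[jL,(j+2)L]$, uniformly in $j$. So Lemma \ref{lem:step} applies with $\mu=\mu_j$ to each of these two steps, provided the perturbation has norm at most $\delta$ at the start of the step. Unmarked norms below are those of $\cX$.

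By \eqref{early}, $w^{(0)}/\ep\to v_*$. Lemmas \ref{lem:spec} and \ref{lem:step} and \eqref{L} give $\norm{w^{(1)}}\ge\Theta\norm{w^{(0)}}$. Suppose that $\norm{w^{(j)}}\le\delta$ and $\norm{w^{(j+1)}}\ge\Theta\norm{w^{(j)}}$. Then
\begin{equation}\label{cone}
\norm{\Pi^s_{\mu_j}w^{(j+1)}}\le C_0(e^{aL}+3)\norm{w^{(j)}}\le\tfrac1{20}\norm{w^{(j+1)}}.
\end{equation}
If also $\norm{w^{(j+1)}}\le\delta$, it follows that
\[
\norm{w^{(j+2)}}\ge\big(\tfrac{19}{20}C_0^{-1}e^{3aL}-3\big)\norm{w^{(j+1)}}\ge\Theta\norm{w^{(j+1)}}.
\]
So the norm grows by a factor between $\Theta$ and a fixed constant at every step, up to the first index $j_*$ with $\norm{w^{(j_*)}}>\delta$. Thus $j_*\approx T^{3.2}$ and $\norm{w^{(j_*)}}\le C\delta$.

\emph{Step 3: the state shortly before $j_*$.} Let $j_1=j_*-\lceil\log k\rceil$ and $N_1=N(j_1L)$. By Step 2 and \eqref{planar}, $\norm{N_1-Q_{\mu_{j_1}}}\le C/k$. Also $\int|y|^2N_1\le k^2I_0$. Splitting at $|y|=k^2$ shows that
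\[
\int\log\brak y\,|N_1-Q_{\mu_{j_1}}|\to0.
\]
Hence the potential energy of the zero mode of $N_1$ differs from that of $Q_{\mu_{j_1}}$ by $o(1)$. The nonzero modes only lower the potential energy. The entropy is upper semicontinuous on nonnegative functions in $\cX$, since it is the infimum over $\sigma>0$ of the continuous functionals $\int N\log(N+\sigma)$. Therefore $E\ge-o(1)$ at step $j_1$.

In the original variables, the mass outside any fixed tube $\{|y|\le r\}$ tends to $0$ at this time, and $I\le I_0$. So $P\le\int|y|n=o(1)$. The steps from $j_1$ to $j_*$ take original time $O(k^{-2}\log k)$. By \eqref{tight} and \eqref{energy}, at step $j_*$ we have
\begin{equation}\label{exit}
P=o(1),\qquad E\ge\frac12\int_{(j_*-1)L}^{j_*L}D[N(s)]\,ds-o(1).
\end{equation}

\emph{Step 4: dissipation in the last step.} Let $v^k=\Pi^u_{\mu_{j_*-1}}w^{(j_*)}$. By \eqref{cone} and $\Theta\ge20$,
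\[
\norm{v^k}\ge\tfrac{19}{20}\norm{w^{(j_*)}},\qquad\norm{w^{(j_*)}-w^{(j_*-1)}-v^k}\le\tfrac1{10}\norm{w^{(j_*)}}.
\]
The projections $\Pi^u_\mu$ have finite rank and are continuous in $\mu$. So along a subsequence $v^k\to v^\infty\ne0$ in $\cX$. Choose $\Phi\in C_c^\infty$ of norm at most $1$ in $\cX^*$, with $\int\Phi v^\infty\ge\frac12\norm{v^\infty}$. Since $\bar N$ changes by $o(1)$ in one step, for large $k$,
\[
\frac\delta4\le\int\Phi\,\big(N(j_*L)-N((j_*-1)L)\big)=\int_{(j_*-1)L}^{j_*L}\!\int\big(UN\pa_x\Phi-J[N]\cdot\na\Phi\big)\,ds.
\]
The term containing $U$ tends to $0$, and $\norm J_1\le\sqrt{8\pi D}$. So the integral of $D$ in \eqref{exit} is bounded below independently of $k$.

At step $j_*$ we therefore have $E\ge E_0$ for a fixed $E_0>0$, while $P\to0$ and $k\to\infty$. By Proposition \ref{pro:crit}, $n$ blows up in finite time for large $k$ in the subsequence. This contradiction proves Theorem \ref{thm:R}. \qed

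\appendix
\section{Appendix}
We collect the linear estimates used on $\T\times\R^2$. Let $1_R$ denote multiplication by the indicator of $\{|y|\le R\}$.

\subsection{$\na c$ estimates}
\begin{lem}\label{lem:ell}
We have $\norm{\na c_w}_6\lesssim\norm w_\cX$ and $\norm{\tilde w\na c_w}_{L^1\cap L^{3/2}}\lesssim\norm{\tilde w}_\cX\norm w_\cX$. The operator $\cB$ is bounded on $\cX$ and norm continuous in $\mu$. As $R\to\infty$, $1_R\cB1_R\to\cB$ in norm, uniformly for $\mu\in\mathcal I$.
\end{lem}
\begin{proof}
For the nonzero modes, the first bound follows from $H^1\subset L^6$. For the zero mode it is the Hardy-Littlewood-Sobolev inequality $\norm{\na(c_w)_0}_6\lesssim\norm{w_0}_{3/2}$. H\"older's inequality gives the product bound and the boundedness and continuity of $\cB$. For the last claim, note that $\na c_{Q_\mu}$ vanishes at infinity and $Q_\mu\in L^{6/5}\cap L^3$. Moreover, if $1_Rw=0$, then $|\na c_w|\lesssim\norm w_1/R$ for $|y|\le R/2$.
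\end{proof}

\subsection{The heat semigroup with shear}
\begin{lem}\label{lem:heat}
Let $U$ be Lipschitz with $U(0)=0$. Then $S_U(s)=e^{s(\Delta-U\pa_x)}$ is a contraction on every $L^p$. For $0<s\le L$,
\begin{gather*}
\norm{S_U(s)\na}_{\cX\to\cX}\lesssim s^{-1/2},\qquad\norm{S_U(s)\na}_{L^1\cap L^{3/2}\to\cX}\lesssim s^{-3/4},\\
\norm{1_R(S_U-S_0)(s)}_{\cX\to\cX}+\norm{(S_U-S_0)(s)\na1_R}_{\cX\to\cX}\le C_R\norm{\na U}_\infty.
\end{gather*}
The constants depend on $L$ and on an upper bound for $\norm{\na U}_\infty$.
\end{lem}
\begin{proof}
Let $H_s$ and $h_s$ be the heat kernels of $\R^2$ and $\T$. Let $\beta$ be the planar Brownian bridge from $0$ to $0$ on $[0,s]$ associated with $\Delta_y$. By the Feynman-Kac formula, the kernel of $S_U(s)$ is
\[
H_s(y-y')\,\mathbb E\,h_s(x-x'-\alpha),\qquad\alpha=\int_0^sU\big(y+\tfrac{s'}s(y'-y)+\beta_{s'}\big)ds'.
\]
The derivatives of $\alpha$ in $y$ and $y'$ are at most $s\norm{\na U}_\infty$. So each first derivative of the kernel has $L^r_x$ norm at most $Cs^{-1+1/(2r)}H_{2s}(y-y')$. Young's inequality with $r=1$ and $r=6/5$ gives the first line.

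If $|y|\le R$ or $|y'|\le R$, then $\mathbb E|\alpha|\lesssim s\norm{\na U}_\infty(R+|y-y'|+\sqrt s)$. Combine this with $\norm{h_s'}_1\lesssim s^{-1/2}$ and $\norm{h_s''}_1\lesssim s^{-1}$. The kernel of $S_U-S_0$ and its first derivatives then have $L_x^1$ norm at most $C_R\norm{\na U}_\infty H_{2s}(y-y')$, which gives the second line.
\end{proof}

\end{document}
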